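\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}

\title{Slice knots, finite covers and von Neumann $\rho$--invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite-dimensional representations are not enough to obstruct
topological sliceness. We construct a free abelian subgroup of infinite rank of
the topological concordance group, each knot of which has the same twisted
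homology, eta invariants and Witt classes as a ribbon knot, for every
finite-dimensional representation of the group of the ribbon disk. These knots
are detected by von Neumann $\rho$--invariants, and they occur at every level
$n\geq2$ of the solvable filtration. Hence Friedl's theorem, which recovers the
metabelian von Neumann obstruction from finite-dimensional ones, has no analogue
at any higher level. The main step is to prove that, once the bands of a ribbon
disk are sufficiently knotted, the rational derived quotients of its group
inject into those of any other slice disk. We also obtain a ribbon knot all of
whose slice disk groups have a solvable quotient that is not residually finite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Casson and Gordon \cite{CG}, the usual way to prove that an
algebraically slice knot is not topologically slice has been to look at a finite
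cover. One shows that certain finite-dimensional representations of the knot
group would extend over the exterior of any slice disk, and one evaluates on
them a twisted signature, a Witt class or a twisted Alexander polynomial
\cite{KL,F1,HKL}. Cochran, Orr and Teichner \cite{COT} introduced a second
method, based on the von Neumann $\rho$--invariants of infinite solvable covers.

Is the second method stronger than the first one, if all finite-dimensional
representations are allowed? There is evidence that it is not. L\"uck and Schick
\cite{LS} proved that the $L^2$--signature of a cover with residually finite
group is a limit of normalized signatures of finite covers. Friedl \cite{F2}
deduced that the metabelian von Neumann obstruction vanishes whenever his
finite-dimensional ribbon obstruction does, and the converse is false \cite{F1}.
At higher levels, many non-slice knots are known deep in the solvable filtration
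\cite{COT,CT,CK,CHL,Cha}. Their depth hides them from solvable covers of bounded
derived length, but it says nothing about the other finite covers. As far as we
know, no knot detected by von Neumann $\rho$--invariants has been shown to escape
all finite covers at once.

We provide such knots. Their zero surgeries bound $4$--manifolds whose
intersection forms are hyperbolic in every finite cover, and nevertheless they
generate a copy of $\Z^\infty$ in the topological concordance group. They are
built from a ribbon disk whose group is the Baumslag--Solitar group $BS(2,3)$
\cite{BS}. All finite quotients of this group are metabelian, whereas its
derived series never stops. We tie a knot along a curve that lies deep in this
series.

What has to be proved is that the curve survives in a solvable quotient of the
group of an \emph{arbitrary} slice disk. The rank estimates of \cite{CT,CK} do
not apply, because the relevant modules of $BS(2,3)$ vanish after the
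localization used there. We prove instead an injectivity theorem, valid for every
ribbon disk, which involves no localization of these modules. It combines two
known ideas. The first is to select a metabolizer by knotting bands, as in the
work of Gilmer and Livingston \cite{GL}. The second is the duality argument of
\cite[Section~4]{COT}, which Leidy \cite{Leidy} and Cochran, Harvey and Leidy
\cite{CHL} developed over unlocalized group rings.

Our result shows that a search through the obstructions of Casson--Gordon type
of all finite covers cannot recognize every non-slice knot. It does not settle
whether sliceness is decidable.

\vspace{1ex}

\noindent\textbf{Conventions.}
Manifolds are compact and oriented. Slice disks and concordances are locally
flat, and $4$--manifolds are topological unless we say that they are smooth. The
zero surgery on a knot $K$ is denoted by $M_K$ and its exterior by $E_K$.

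\section{Definitions and main statements}

The \emph{finite residual} $\Res(G)$ of a group $G$ is the intersection of its
subgroups of finite index. Any homomorphism $G\to H$ sends $\Res(G)$ into
$\Res(H)$. Finitely generated linear groups are residually finite \cite{Malcev}.
So, if $G$ is finitely generated, every finite-dimensional representation of $G$
over a field is trivial on $\Res(G)$.

We write $D^nG$ for the derived series of $G$, with $D^0G=G$. The \emph{rational
derived series} is given by $G^{(0)}=G$ and
$G^{(k+1)}=\ker\big(G^{(k)}\to H_1(G^{(k)};\Q)\big)$. We have $D^kG\subset G^{(k)}$,
and the quotients $G/G^{(k)}$ are poly-torsion-free-abelian (PTFA).

A \emph{hyperbolic family} in a $4$--manifold is a family of closed connected
surfaces $L_1,L_1',\dots,L_r,L_r'$ with trivial normal bundles, which are
disjoint except that $L_i$ meets $L_i'$ transversely in one point. A
\emph{filling} of a knot $K$ is a connected $4$--manifold $V$ with boundary $M_K$
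such that $H_1(M_K)\to H_1(V)$ is an isomorphism, together with a hyperbolic
family which is a basis of $H_2(V)$. The exterior of a slice disk is a filling
with $r=0$. We say that a filling is:
\begin{itemize}
 \item an \emph{$(n)$--solution} if the groups of all the surfaces map into
 $D^n\pi_1(V)$,
 \item an \emph{$(n.5)$--solution} if, in addition, those of the $L_i$ map into
 $D^{n+1}\pi_1(V)$,
 \item a \emph{residual solution} if the groups of all the surfaces map into
 $\Res(\pi_1(V))$.
\end{itemize}
The first two notions come from \cite{COT}, in the geometric form used in
\cite{CHL}. They define subgroups $\F_n\supset\F_{n.5}\supset\F_{n+1}$ of the
concordance group. We call a knot \emph{residually slice} if it has a residual
solution. This means that the surfaces lift to every finite cover of $V$.

\begin{theo}[Theorem~\ref{thmain}]
For every $n\geq2$, there is a residually slice knot $K_n\in\F_n$ which has
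infinite order in $\F_n/\F_{n.5}$. In particular, the knots $K_n$ are linearly
independent in the topological concordance group.
\end{theo}

The \emph{group} of a slice disk is the fundamental group of its exterior in
$B^4$. The next statement says in what sense these knots cannot be told from
ribbon knots.

\begin{theo}[Corollary~\ref{corinvisible}]
Let $K$ be an integral linear combination of the $K_n$. There are a ribbon knot
$R$, a ribbon disk for $R$ with group $G$, and a degree one map $h:M_K\to M_R$
with the following property. For every field $\FF$ and every representation
$\alpha:G\to\GL_d(\FF)$, the map $h$ induces an isomorphism of the twisted
Alexander modules associated with $\alpha$. If $\alpha$ is unitary, then $M_K$ and
$M_R$ have the same Atiyah--Patodi--Singer invariant $\rho_\alpha$.
\end{theo}

The same holds for twisted Witt classes, see Corollary~\ref{corlinear}. The
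obstructions of \cite{CG,KL,F1,HKL} all ask for the existence of a family of
representations, described by a metabolizer, on which some invariant vanishes.
The representations of $G$ provide such a family for $R$, hence also for $K$.

The knots $K_n$ are detected by the following result, which holds for all ribbon
disks.

\begin{theo}[Corollary~\ref{corrigid}]
Let $G$ be the group of a ribbon disk. There is a ribbon knot such that, for the
group $\pi$ of any of its slice disks and for all $k$, the quotient $G/G^{(k)}$
embeds in $\pi/\pi^{(k)}$.
\end{theo}

Finitely generated metabelian groups are residually finite, so the theorem of
L\"uck and Schick always applies to $\pi/\pi^{(2)}$. One step further, residual
finiteness may fail whatever the disk.

\begin{theo}[Corollary~\ref{cornonRF}]
There is a ribbon knot such that $\pi/\pi^{(3)}$ is not residually finite for the
group $\pi$ of any of its slice disks.
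\end{theo}

Casson--Gordon invariants typically give lower bounds for the slice genus of
$mK$ that are linear in $m$. Our argument only shows that $mK_n$ is not slice.

\begin{question}
Is the topological slice genus unbounded on residually slice knots? Does the
slice genus of $mK_2$ grow linearly with $m$?
\end{question}

\section{Infections, fillings and finite covers}\label{secinf}

In this section, we recall how to tie knots along curves in the complement of a
ribbon knot. We show that the operation is invisible in any quotient of the disk
group where the curves die.

Let $R$ be a ribbon knot, obtained from a trivial link with $b+1$ components by
attaching $b$ bands. Let $X$ be the exterior of the corresponding disk and set
$G=\pi_1(X)$. Then $\partial X=M_R$, and $X$ has a handle decomposition with one
$0$--handle, $b+1$ one-handles and $b$ two-handles \cite[Section~6.2]{GS}. The
one-handles give the meridians of the trivial link. A band whose core reads a
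word $w$ in these meridians, and which joins the components with meridians $x$
and $y$, gives the relation $y=w^{-1}xw$. The belt circles $p_1,\dots,p_b$ of the
two-handles are small circles surrounding the bands. Turning the decomposition
upside down shows that $\pi_1(M_R)\to G$ is onto and that its kernel is normally
generated by the $p_i$. It also shows that, in any cover, the kernel of
$H_1(M_R)\to H_1(X)$ is spanned by the lifts of the $p_i$.

Let $\eta_1,\dots,\eta_s$ be a link in $S^3\setminus R$ which is trivial in $S^3$
and whose components have linking number zero with $R$. Given knots
$J_1,\dots,J_s$, replace a tubular neighborhood of each $\eta_i$ by $E_{J_i}$, so
that the meridian of $J_i$ becomes the longitude of $\eta_i$ and the longitude of
$J_i$ becomes its meridian. The result is again $S^3$, and $R$ becomes a knot $K$,
called the \emph{infection of $R$ along the $\eta_i$ by the $J_i$}. The same
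replacement turns $M_R$ into $M_K$. Each $E_{J_i}$ maps to the solid torus it
replaces by a homology equivalence which is the identity on the boundary. This
gives a degree one map
\[
 h:M_K\longrightarrow M_R .
\]
On fundamental groups, $h$ is onto and its kernel is normally generated by the
commutator subgroups of the groups $\pi_1(E_{J_i})$.

\begin{lemma}\label{lemArf}
A knot $J$ with Arf invariant zero has a smooth filling $V_J$ with
$\pi_1(V_J)\cong\Z$.
\end{lemma}
\begin{proof}
By \cite[Section~8]{COT}, $M_J$ bounds a smooth spin $4$--manifold of signature
zero such that the inclusion is an isomorphism on $H_1$. Kill the commutator
subgroup by finitely many spin surgeries on circles. The intersection form is
then even, unimodular and of signature zero, so it is hyperbolic. Represent a
hyperbolic basis by connected embedded surfaces, and remove the superfluous
intersections by tubing.
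\end{proof}

\begin{proposition}\label{propfill}
Assume that the $J_i$ have Arf invariant zero. Let $N$ be a normal subgroup of
$G$ which contains the classes of all the $\eta_i$, and let $A$ be a
$\Z[G/N]$--module.
\begin{enumerate}[\rm(a)]
 \item The map $h$ induces an isomorphism $H_*(M_K;A)\cong H_*(M_R;A)$.
 \item There is a smooth cobordism $C$ over $G$ from $M_R$ to $M_K$, independent
 of $A$, which contains a hyperbolic family of $2r$ surfaces whose groups map
 into $N$, and such that $H_2(C;A)=H_2(M_R;A)\oplus A^{2r}$, where the second
 summand is carried by the surfaces.
 \item The manifold $V=X\cup C$ is a filling of $K$ with $\pi_1(V)=G$, and the
 groups of its surfaces map into $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
The coefficient system is trivial on each $E_{J_i}$, so (a) follows from the
Mayer--Vietoris sequence.

Form $C$ from $M_R\times[0,1]$ and the $V_{J_i}$, by identifying the tubular
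neighborhood of $\eta_i\times\{1\}$ with the surgery solid torus $T_i$ of
$M_{J_i}$. The new boundary component is $M_K$. The inclusion $T_i\subset V_{J_i}$
is an isomorphism on $\pi_1$. Thus $\pi_1(C)=\pi_1(M_R)$, and $\pi_1(V_{J_i})$ maps
onto the cyclic group generated by $\eta_i$. In particular the inclusion of $M_K$
induces the same map on $\pi_1$ as $h$. Moreover $H_1(T_i;A)\to H_1(V_{J_i};A)$ is
an isomorphism and $H_2(T_i;A)=0$. Hence
\[
 H_2(C;A)=H_2(M_R;A)\oplus\bigoplus_i H_2(V_{J_i})\otimes A ,
\]
which gives (b). The same computation with $X$ in place of $M_R\times[0,1]$, and
with integer coefficients, gives (c).
\end{proof}

The \emph{twisted Alexander modules} associated with $\alpha:G\to\GL_d(\FF)$ are the
homology groups with coefficients in $\FF[t^{\pm1}]^d$, where $G$ acts by the
product of $\alpha$ and the abelianization. For a unitary $\alpha$, the signature
theorem of Atiyah, Patodi and Singer \cite{APS} expresses
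$\rho_\alpha(M_K)-\rho_\alpha(M_R)$, up to sign, as the twisted signature of $C$
minus $d$ times its signature.

\begin{corollary}\label{corlinear}
Assume that the $J_i$ have Arf invariant zero and that the $\eta_i$ lie in
$\Res(G)$. Then $K$ is residually slice. For every $\alpha:G\to\GL_d(\FF)$, the map
$h$ induces an isomorphism of twisted Alexander modules. If $\alpha$ preserves a
nonsingular hermitian form, then the nonsingular part of the twisted
intersection form of $C$ is hyperbolic. If $\alpha$ is unitary, then
$\rho_\alpha(M_K)=\rho_\alpha(M_R)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{propfill} with $N=\Res(G)$, which is killed by $\alpha$ and
by the abelianization. The summand $H_2(M_R;A)$ lies in the radical of the
intersection form of $C$, and the form is hyperbolic on the other summand.
\end{proof}

A representation of a finite index subgroup of $G$ induces one of $G$. So the
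corollary also covers the invariants of the finite covers of $M_K$ and $M_R$ that
extend over $X$, such as the Witt classes of Casson and Gordon.

\section{Ribbon groups and the derived series}\label{secrigid}

We keep the notation $R$, $X$, $G$, $p_1,\dots,p_b$. For a closed $3$--manifold
$M$ and a homomorphism $\varphi:\pi_1(M)\to\Gamma$, we denote by $\rho(M,\varphi)$
the von Neumann $\rho$--invariant. When $(M,\varphi)$ bounds a $4$--manifold over
$\Gamma$, it is the difference between the $L^2$--signature and the signature of
that manifold. We write $\rho_0(J)$ for the average of the Levine--Tristram
signatures of a knot $J$. It is additive, and it equals $-\frac43$ for the
right-handed trefoil. We use the following known facts, in which $\Gamma$ is a
PTFA group.

\begin{enumerate}[\rm(F1)]
 \item There is a constant $c_R$ such that $|\rho(M_R,\psi)|<c_R$ for all $\psi$
 \cite{ChG}.
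 \item If $D^{n+1}\Gamma=1$ and $\varphi:\pi_1(M_K)\to\Gamma$ extends over an
 $(n.5)$--solution, then $\rho(M_K,\varphi)=0$ \cite[Theorem~4.2]{COT}. This
 applies for all $n$ to the exterior of a slice disk.
 \item Let $K$ be the infection of $R$ along the $\eta_i$ by the $J_i$. For
 $\psi:\pi_1(M_R)\to\Gamma$, we have \cite[Lemma~2.3]{CHL}
 \[
  \rho(M_K,\psi\circ h_*)=\rho(M_R,\psi)+\sum_{\psi(\eta_i)\neq1}\rho_0(J_i).
 \]
 \item The ring $\Q\Gamma$ is an Ore domain; let $\K$ be its skew field of
 fractions. A finite CW pair which is rationally acyclic is $\K$--acyclic. If $Y$
 is a finite connected complex with $b_1(Y)=1$ and $\pi_1(Y)\to\Gamma$ is
 nontrivial, then $H_0(Y;\K)=H_1(Y;\K)=0$ \cite[Section~2]{COT}. A $\K$--acyclic
 $4$--manifold has $L^2$--signature zero \cite[Section~5]{COT}.
\end{enumerate}
By (F4) and duality, the zero surgery on a knot is $\K$--acyclic for any
nontrivial coefficient system.

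Let $J$ be the connected sum of an even number of right-handed trefoils, large
enough that
\begin{equation}\label{eqJ}
 \rho_0(J)<-c_R .
\end{equation}
Its Arf invariant is zero. Given $f\in G^{(1)}$, represent $f$ by a curve $\eta$ in
$S^3\setminus R$; its linking number with $R$ is zero. Changing crossings of
$\eta$ with itself and with the $p_i$ does not affect its class. So we can assume
that $p_1,\dots,p_b,\eta$ is a trivial link. Let $K(f)$ be the infection of $R$
along these $b+1$ curves, each of them by $J$. This knot depends on the choice of
$\eta$, and what follows holds for any choice. For $f=1$, we take $\eta$ split from
everything else. Then $K(1)$ is the ribbon knot obtained by tying $J$ in each band
of $R$.

Set $K=K(f)$ and assume that, for some $m\geq1$ and $n\geq1$, the knot $mK$ has an
$(n.5)$--solution $U$. Let $E$ be the standard cobordism between $M_{mK}$ and $m$
copies of $M_K$. It is obtained from $m$ copies of $M_K\times[0,1]$ by attaching
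$m-1$ one-handles, which connect them, and $m-1$ two-handles, which identify
their meridians. It is homotopy equivalent to the union of the $m$ copies of
$M_K$ along a common meridian. In particular $H_2(E)$ is carried by the boundary,
and $E$ has signature zero. Set
\[
 W=U\cup_{M_{mK}}E,\qquad \pi=\pi_1(W),\qquad \Gamma_k=\pi/\pi^{(k)} .
\]
The boundary of $W$ consists of copies $M_1,\dots,M_m$ of $M_K$, all with the same
orientation. The group $H_1(W)\cong\Z$ is generated by the meridian of any of
them. Choose base paths, and let $\varphi_{j,k}:\pi_1(M_j)\to\Gamma_k$ be induced
by the inclusion. If $m=1$, then $W$ is just $U$.

\begin{theorem}\label{thinj}
For $1\leq j\leq m$ and $1\leq k\leq n+1$, the homomorphism $\varphi_{j,k}$ factors as
\[
 \pi_1(M_K)\xrightarrow{\ h_*\ }\pi_1(M_R)\longrightarrow G
 \xrightarrow{\ \theta_{j,k}\ }\Gamma_k ,
\]
where $\theta_{j,k}(f)=1$ and $\ker\theta_{j,k}=G^{(k)}$.
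\end{theorem}

The proof is an induction on $k$, each step of which has two halves. Signatures
show that the infection curves die one level further. Duality then shows that
nothing else dies.

\begin{lemma}\label{lemsign}
Let $1\leq k\leq n$, and assume that the conclusion of Theorem~\ref{thinj} holds for
$k$ and all $j$. Then each $\varphi_{j,k+1}$ factors through a homomorphism
$\theta_{j,k+1}:G\to\Gamma_{k+1}$ which kills $f$.
\end{lemma}
\begin{proof}
Under $h_*$, the group of each copy of $E_J$ in $M_j$ maps to the cyclic group
generated by one of the curves $p_1,\dots,p_b,\eta$. By hypothesis, these curves
die in $\Gamma_k$. So the group of $E_J$ maps into $\pi^{(k)}$, and its image in
$\Gamma_{k+1}$ is abelian. Hence $\varphi_{j,k+1}=\psi_j\circ h_*$ for some
$\psi_j:\pi_1(M_R)\to\Gamma_{k+1}$. Let $e_j$ be the number of curves among
$p_1,\dots,p_b,\eta$ that $\psi_j$ does not kill. By (F3),
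\[
 \rho(M_j,\varphi_{j,k+1})=\rho(M_R,\psi_j)+e_j\,\rho_0(J).
\]
If $e_j>0$, this number is negative by (F1) and \eqref{eqJ}. If $e_j=0$, then
$\psi_j$ extends over $X$, and the number is zero by (F2).

The cobordism $E$ is $\K$--acyclic, since the $M_j$ and their meridians are. So its
$L^2$--signature vanishes, as does its signature. Therefore
\[
 \sum_{j=1}^m\rho(M_j,\varphi_{j,k+1})
 =\rho\big(M_{mK},\,\pi_1(M_{mK})\to\Gamma_{k+1}\big)=0 ,
\]
where the last equality is (F2) applied to $U$; note that
$D^{n+1}\Gamma_{k+1}=1$. It follows that $e_j=0$ for all $j$, which is the claim.
\end{proof}

For the second half, fix $j$ and $k\leq n$ as in Lemma~\ref{lemsign}. Set
$\Lambda=\Q\Gamma_k$ and let $\K$ be its skew field of fractions. The map
$\theta_{j,k}$ defines a coefficient system on $X$. Chain complexes are complexes
of right $\Lambda$--modules. A class in $H^1(\,\cdot\,;\K/\Lambda)$ can be evaluated
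on $H_1(\,\cdot\,;\Lambda)$, naturally with respect to maps. We denote by $\beta$ the
Bockstein map $H^1(\,\cdot\,;\K/\Lambda)\to H^2(\,\cdot\,;\Lambda)$.

\begin{lemma}\label{lemsep}
For every nonzero $z\in H_1(X;\Lambda)$, there is a class $\chi\in H^1(X;\K/\Lambda)$
such that $\chi(z)\neq0$.
\end{lemma}
\begin{proof}
Collapse $X$ to the $2$--complex given by its handles, and let $S$ be the circle
formed by one of the $1$--cells. It is a meridian, so it has infinite order in
$\Gamma_k$ and $H_1(S;\Lambda)=0$. Thus $H_1(X;\Lambda)$ injects into
$H_1(X,S;\Lambda)=\Lambda^b/v\Lambda^b$, where $v$ is the $b\times b$ boundary matrix
of the pair $(X,S)$. This pair is rationally acyclic, so $v$ is invertible over
$\K$ by (F4). Multiplication by $v^{-1}$ embeds $\Lambda^b/v\Lambda^b$ in
$(\K/\Lambda)^b$. The $b$ coordinates of this embedding are cocycles with values in
$\K/\Lambda$, and one of them is nonzero on $z$.
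\end{proof}

\begin{lemma}\label{lemext}
Under the hypothesis of Lemma~\ref{lemsign}, let $\chi\in H^1(X;\K/\Lambda)$. Then the
class $h^*(\chi|_{M_R})\in H^1(M_j;\K/\Lambda)$ extends over $W$.
\end{lemma}
\begin{proof}
Let $\chi'\in H^1(\partial W;\K/\Lambda)$ be equal to this class on $M_j$ and to zero
on the other components. We first extend $\beta\chi'$.

The class $\beta(\chi|_{M_R})$ extends over $X$. So its Poincar\'e dual lies in the
kernel of $H_1(M_R;\Lambda)\to H_1(X;\Lambda)$, which is spanned by the lifts of the
$p_i$. The map $h$ has degree one. It is a $\Lambda$--homology equivalence by
Proposition~\ref{propfill}(a), since all the infection curves die in $\Gamma_k$.
Hence the Poincar\'e dual of $\beta\chi'$ is a linear combination of lifts of the
longitudes of the $p_i$, viewed as curves in $M_j$. By Lemma~\ref{lemsign}, these
curves lie in $\pi^{(k+1)}$. So their lifts vanish in
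$H_1(W;\Lambda)=H_1(\pi^{(k)};\Q)$. By Poincar\'e--Lefschetz duality, $\beta\chi'$ is
the restriction of a class $\xi\in H^2(W;\Lambda)$.

We now correct $\xi$ so that it becomes a Bockstein. Since $E$ and $M_{mK}$ are
$\K$--acyclic, $H_*(W;\K)=H_*(U;\K)$. By (F4) and duality, this homology is
concentrated in degree two. Its dimension is therefore the Euler characteristic
of $U$, which is the number $2r$ of surfaces of the solution. Since $k\leq n$,
these surfaces lift to the $\Gamma_k$--cover. For a suitable choice of lifts, their
intersection matrix over $\Lambda$ is the standard hyperbolic one. In particular
they form a basis of $H_2(W;\K)$. Because this matrix is invertible over
$\Lambda$, we can subtract from $\xi$ a $\Lambda$--linear combination of the
Poincar\'e duals of the lifted surfaces so that $\xi$ vanishes on all of them. The
surfaces are disjoint from $\partial W$, so the restriction of $\xi$ to $\partial W$
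is unchanged. Now $\xi$ maps to zero in
$H^2(W;\K)=\operatorname{Hom}_\K(H_2(W;\K),\K)$. Hence $\xi=\beta\chi''$ for some
$\chi''\in H^1(W;\K/\Lambda)$.

Finally, $\beta$ is injective on $H^1(\partial W;\K/\Lambda)$ because $\partial W$ is
$\K$--acyclic. So $\chi''$ restricts to $\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thinj}]
For $k=1$, we have $\Gamma_1=\Z=G/G^{(1)}$ and $f\in G^{(1)}$, so the conclusion
holds. Assume that it holds for some $k\leq n$ and all $j$. Lemma~\ref{lemsign}
provides $\theta_{j,k+1}$, which kills $f$. It also kills $G^{(k+1)}$, since the
rational derived series is functorial.

Conversely, let $g\in\ker\theta_{j,k+1}$. Then $g\in\ker\theta_{j,k}=G^{(k)}$. Choose
a loop $\gamma$ in $M_j$ that maps to $g$. It lifts to a loop in the
$\Gamma_k$--cover. Let $z\in H_1(X;\Lambda)$ be the image of the class of this lift.
As $\gamma$ lies in $\pi^{(k+1)}$, the lift is zero in $H_1(W;\Lambda)$. By
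Lemma~\ref{lemext}, $\chi(z)=0$ for every $\chi\in H^1(X;\K/\Lambda)$. By
Lemma~\ref{lemsep}, $z=0$. The $\Gamma_k$--cover of $X$ is a disjoint union of copies
of the connected cover with fundamental group $\ker\theta_{j,k}=G^{(k)}$. So $g$ is
zero in $H_1(G^{(k)};\Q)$, that is, $g\in G^{(k+1)}$.
\end{proof}

\begin{corollary}\label{cororder}
Let $n\geq1$. If $f\in D^nG$ and $f\notin G^{(n+1)}$, then $K(f)$ lies in $\F_n$ and
has infinite order in $\F_n/\F_{n.5}$.
\end{corollary}
\begin{proof}
The $p_i$ are trivial in $G$, so Proposition~\ref{propfill}(c) with $N=D^nG$ gives an
$(n)$--solution. If $mK(f)$ had an $(n.5)$--solution for some $m\geq1$, then
Theorem~\ref{thinj} would give $f\in\ker\theta_{1,n+1}=G^{(n+1)}$.
\end{proof}

\begin{corollary}\label{corrigid}
Let $\pi$ be the group of any slice disk for the ribbon knot $K(1)$. Then
$G/G^{(k)}$ embeds in $\pi/\pi^{(k)}$ for all $k$.
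\end{corollary}
\begin{proof}
Apply Theorem~\ref{thinj} with $m=1$ to the exterior of the disk, which is an
$(n.5)$--solution for all $n$.
\end{proof}

\section{Examples}\label{secex}

Take a trivial link with two components and meridians $x$ and $y$. Join the
components by a band whose core reads the word $w=(yx^{-1})^2$. From now on, $R$ is
the resulting ribbon knot. With $t=x$ and $a=yx^{-1}$, the relation $y=w^{-1}xw$
becomes $at=a^{-2}ta^2$. So the group of the disk is
\[
 G=\langle\, a,t\mid ta^2t^{-1}=a^3\,\rangle=BS(2,3).
\]
The following properties of this group are well known. We include the short
proof.

\begin{lemma}\label{lemBS}
The subgroup $D^2G$ is contained in $\Res(G)$ and is a nonabelian free group.
Moreover $G^{(k)}=D^kG$ and $D^{k+1}G\neq D^kG$ for all $k$.
\end{lemma}
\begin{proof}
In a finite quotient of $G$, let $d$ be the order of $a$. The conjugate elements
$a^2$ and $a^3$ have orders $d/\gcd(d,2)$ and $d/\gcd(d,3)$, so $d$ is prime to $6$.
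Hence $a$, $a^2$ and $a^3$ generate the same cyclic group. This group is normalized
by $t$, and the finite quotient is metabelian. Thus $D^2G\subset\Res(G)$.

The group $D^1G$ is generated by the elements $a_i=t^iat^{-i}$, $i\in\Z$, subject to
the relations $a_{i+1}^2=a_i^3$. Its abelianization is $\Z[\frac16]$, with
$a_i\mapsto(\frac32)^i$. So $D^2G$ meets no conjugate of $\langle a\rangle$
nontrivially. It therefore acts freely on the Bass--Serre tree of $G$, and it is
free. It is not abelian, because the non-ascending HNN extension $G$ contains a
free group of rank two and so is not solvable. The quotients $D^kG/D^{k+1}G$ are
thus $\Z$, then $\Z[\frac16]$, and then nontrivial free abelian groups. They are all
torsion-free, so the two series coincide.
\end{proof}

For each $n\geq2$, choose $f_n\in D^nG\setminus D^{n+1}G$ and set $K_n=K(f_n)$.

\begin{theorem}\label{thmain}
For every $n\geq2$, the knot $K_n$ is residually slice, lies in $\F_n$, and has
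infinite order in $\F_n/\F_{n.5}$. The knots $K_n$ are linearly independent in the
topological concordance group.
\end{theorem}
\begin{proof}
The two infection curves represent $1$ and $f_n$, which lie in $\Res(G)$ by
Lemma~\ref{lemBS}. So $K_n$ is residually slice by Corollary~\ref{corlinear}. Since
$G^{(n+1)}=D^{n+1}G$, Corollary~\ref{cororder} gives the next two claims. In a
nontrivial relation among the $K_n$, let $n$ be the smallest index with a nonzero
coefficient. All the other terms lie in $\F_{n+1}\subset\F_{n.5}$. So a nonzero
multiple of $K_n$ lies in $\F_{n.5}$, which is impossible.
\end{proof}

Free groups are residually solvable, so every nontrivial element of $D^2G$ can be
used as some $f_n$. A simple one is the commutator $[a,tat^{-1}]$, which is
nontrivial by Britton's lemma.

\begin{corollary}\label{corinvisible}
Let $K$ be an integral linear combination of the $K_n$. Then $K$ is an infection of
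a ribbon knot for which all the conclusions of Corollary~\ref{corlinear} hold. It is
not topologically slice unless all its coefficients vanish.
\end{corollary}
\begin{proof}
The knot $K$ is an infection of a connected sum of copies of $R$ and $-R$, by copies
of $J$ and $-J$. This connected sum bounds the boundary connected sum of the ribbon
disks. Let $H$ be the group of that disk. Each infection curve lies in the image of
$\Res(G)$ under one of the natural homomorphisms $G\to H$, hence in $\Res(H)$. So
Corollary~\ref{corlinear} applies. The last claim follows from
Theorem~\ref{thmain}.
\end{proof}

\begin{corollary}\label{cornonRF}
Let $\pi$ be the group of any slice disk for the ribbon knot $K(1)$. For all
$k\geq3$, the group $\pi/\pi^{(k)}$ is not residually finite.
\end{corollary}
\begin{proof}
By Corollary~\ref{corrigid}, it contains $G/D^kG$. By Lemma~\ref{lemBS}, the finite
residual of $G/D^kG$ contains the nontrivial group $D^2G/D^kG$.
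\end{proof}

\end{document}
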